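\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Totally integrable elliptic equations]
{Totally integrable elliptic equations on the torus and the failure of Hopf rigidity in dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic equation $\Div(A(x)\nabla u)=-V_u(u,x)$, $x\in\R^n$, is called totally integrable if for every slope the torus $\T^{n+1}$ is foliated by graphs of minimal solutions of that slope. Bialy asked whether, for $A=I$, total integrability forces $V$ to be independent of $u$, as it does when $n=1$. We show that this rigidity is false for uniformly elliptic periodic operators in every dimension $n\geq3$. In our examples $V$ is smooth, and $A$ is H\"older continuous with every exponent less than one and equals the identity outside an arbitrarily small ball. All the leaves are given by one explicit formula. The construction rests on a periodic medium all of whose harmonic coordinates are constant on a ball. We also show that the linearized problem is always rigid for $n=2$, and is flexible for some smooth $A$ when $n\geq3$. The case $A=I$ is not decided here.
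\end{abstract}

\maketitle

\section{Introduction and the results}

\subsection{\bf Minimal foliations}
Write $\T^n=\R^n/\Z^n$. Let $A$ be a continuous field of symmetric positive definite matrices on $\T^n$, and let $V(u,x)$ be a smooth function on $\T^{1}\times\T^n$. We study the equation
\begin{equation}\label{eq:main}
\Div(A(x)\nabla u)=-V_u(u,x),\qquad x\in\R^n,
\end{equation}
whose Lagrangian is
\[
L[u]=\tfrac12\langle A\nabla u,\nabla u\rangle-V(u,x).
\]
A solution $u$ is \emph{minimal} if $\int(L[u+\phi]-L[u])\,dx\geq0$ for every Lipschitz function $\phi$ with compact support. It has \emph{slope} $\alpha\in\R^n$ if $u-\alpha\cdot x$ is bounded.

\begin{definition}
A \emph{minimal foliation of slope $\alpha$} is a family $\{u_\theta\}_{\theta\in\R}$ of minimal solutions of slope $\alpha$ with two properties: $\theta\mapsto u_\theta(x)$ is an increasing homeomorphism of $\R$ for each $x$, and the family of graphs is invariant under $\Z^{n+1}$. Equation \eqref{eq:main} is \emph{totally integrable} if it has a minimal foliation of every slope.
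\end{definition}

Aubry--Mather theory was extended to equations of this kind by Moser \cite{Moser86} and Bangert \cite{Bangert89}. Minimal solutions exist for every slope, but in general they only form a lamination. Foliations of Diophantine slope survive small smooth perturbations \cite{Moser88}, while gaps can be opened for all slopes in a given ball \cite{Bangert87}.

If $V$ does not depend on $u$, then \eqref{eq:main} is totally integrable. For $A=I$ and $n=1$ the converse holds (see \cite{BP,Problems}). This is a counterpart of E.~Hopf's theorem on tori without conjugate points \cite{Hopf}, which Burago and Ivanov \cite{BI} extended to all dimensions. Bialy \cite[Question 4]{Problems} asked whether the converse holds for $A=I$ and every $n$. The closest earlier work that we know of is by Bialy and MacKay \cite{BM}, who studied a variational version of the question for compactly supported potentials. For the related rigidity problems for area-minimizing hypersurfaces in tori, see \cite{MNS}.

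The hypothesis on \emph{all} slopes is essential. For example, when $A=I$ a potential $W(u+k\cdot x)$, $k\in\Z^n$, has minimal foliations of all slopes $\alpha\neq-k$. As far as we know, no totally integrable equation \eqref{eq:main} with $V_u\not\equiv0$ has been found before, for any $A$.

\subsection{\bf Failure of rigidity}
We call a matrix field \emph{almost Lipschitz} if
\[
|A(x)-A(y)|\leq C|x-y|\log^2\frac1{|x-y|}\qquad\text{for }|x-y|\leq\tfrac12 .
\]
Such a field is H\"older continuous with every exponent less than one. Our main result answers the question negatively for this class of operators.

\begin{theorem}\label{thm:main}
Let $n\geq3$. Let $A_0$ be a smooth positive definite matrix field on $\T^n$, for instance $A_0=I$, and let $O\subset\T^n$ be an open ball. There exist an almost Lipschitz positive definite field $A$, equal to $A_0$ outside $O$, and a smooth potential $V$ with $V_u\not\equiv0$, such that equation \eqref{eq:main} is totally integrable. Moreover:
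\begin{enumerate}[(a)]
\item There is a ball $B\subset O$ such that $A=I$ on $B$ and $V(u,x)=0$ for $x\notin B$. The field $A$ is smooth outside at most $n$ hypersurfaces.
\item The leaves are of class $C^1$ and depend smoothly on $\alpha$ and $\theta$. Their average action is the same as for $V=0$.
\item With $A$ fixed, the force $V_u$ can be chosen to agree, for $x$ near the center of $B$, with any given smooth function that is $1$-periodic and odd in $u$.
\end{enumerate}
\end{theorem}

Thus the equation in Theorem \ref{thm:main} can be taken to be $\Delta u=-V_u$ everywhere except on a small set, on which the potential vanishes. By (c), total integrability places no local restriction on an even potential.

\subsection{\bf Harmonic coordinates}
The \emph{harmonic coordinates} of $A$ are the functions $w_1,\dots,w_n$ on $\R^n$ such that
\[
\Div(A\nabla w_j)=0,\qquad w_j-x_j\ \text{ is }\Z^n\text{-periodic}.
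\]
They are unique up to additive constants, and they are of class $C^1$ when $A$ is H\"older continuous \cite[Section 8.11]{GT}. The map $w=(w_1,\dots,w_n)$ induces a map $\T^n\to\T^n$ of degree one. For $V=0$ the leaves of slope $\alpha$ are the functions $\theta+\alpha\cdot w(x)$.

Theorem \ref{thm:main} will be deduced from the following statement about linear equations.

\begin{theorem}\label{thm:plateau}
Let $n\geq3$, and let $A_0$ and $O$ be as above. There exist an almost Lipschitz positive definite field $A$ and a ball $B\subset O$ such that all the harmonic coordinates of $A$ are constant on $B$. The field $A$ equals $A_0$ outside $O$, equals $I$ on $B$, and is smooth outside at most $n$ hypersurfaces.
\end{theorem}

That a \emph{single} solution of an equation with H\"older coefficients may be constant on an open set is the classical discovery of Pli\'s \cite{Plis}. The divergence form case is due to Miller \cite{Miller}, and the sharp regularity to Mandache \cite{Mandache}. Lemma \ref{lem:cascade} below is a version of their construction. What we add is a way to insert such a solution locally into a given one, and an induction that treats all $n$ coordinates.

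Our last result concerns the linearized problem, in which smooth coefficients are allowed. We call $V$ \emph{infinitesimally integrable} if, for every $\alpha\in\mathbb Q^n$, the mean value over $x\in\R^n$ of
\[
V(\theta+\alpha\cdot w(x),x)
\]
does not depend on $\theta$. This is the Poincar\'e--Melnikov condition for the perturbation $\varepsilon V$ of the equation with zero potential.

\begin{theorem}\label{thm:linear}
If $n=2$ or $A=I$, every infinitesimally integrable potential is independent of $u$. For each $n\geq3$ there is a smooth $A$ that admits a smooth infinitesimally integrable potential with $V_u\not\equiv0$.
\end{theorem}

Theorem \ref{thm:linear} is a short consequence of the results of Alessandrini and Nesi \cite{AN} and of Briane, Milton and Nesi \cite{BMN} on the injectivity of $w$.

\begin{remarks}
\leavevmode
\begin{enumerate}
\item We do not settle Bialy's question in its original form $A=I$, nor the nonlinear question for smooth $A$. Theorem \ref{thm:main} does show that, for $n\geq3$, a proof of rigidity cannot rest only on ellipticity, periodicity and H\"older continuity of the coefficients.
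\item The assumptions of Theorem \ref{thm:plateau} are essentially sharp. Its conclusion is impossible for Lipschitz $A$, by unique continuation \cite{AKS}. It is also impossible for $n=2$, where $w$ is a homeomorphism \cite{AN}.
\item The set carrying the potential need not be small. Push $A$ forward by a diffeomorphism, isotopic to the identity, that maps $B$ onto a set containing a given closed cube $Q\subset(0,1)^n$. The new harmonic coordinates are constant near $Q$, so $A$ may be changed to $I$ there. Section \ref{sec:potentials} then applies with the interior of $Q$ in place of $B$.
\end{enumerate}
\end{remarks}

\section{Analysis of harmonic coordinates}\label{sec:harmonic}

\subsection{A solution that vanishes in finite time}
In this subsection $t\in\R$, and $\varphi,\vartheta\in\R/2\pi\Z$. We include the proof of the next lemma because we need the exact form of the solution for $t\leq0$. The method is that of \cite{Plis,Miller,Mandache}: the solution is passed to higher and higher Fourier modes, alternately in $\varphi$ and in $\vartheta$.

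\begin{lemma}\label{lem:cascade}
There exist $T>0$, a symmetric $3\times3$ matrix field $P(t,\varphi,\vartheta)$ and a smooth function $v(t,\varphi,\vartheta)$ such that:
\begin{enumerate}[(a)]
\item $P$ is uniformly positive definite, almost Lipschitz, smooth for $t\neq T$, and equal to $I$ for $t\leq0$ and for $t\geq T$;
\item $\Div(P\nabla v)=0$;
\item $v=e^{-t}\cos\varphi$ for $t\leq0$, and $v=0$ for $t\geq T$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. \emph{The modes.} Put
\[
\lambda_0=1,\qquad \lambda_k=k^3,\qquad \ell_k=\frac{K}{k\log^2(k+1)}\qquad(k\geq1),
\]
where the constant $K\geq1$ will be chosen large. Let $I_0=(-\infty,0]$. Starting from $t=0$, lay off consecutive intervals $J_1,I_1,J_2,I_2,\dots$, with $J_k$ and $I_k$ of length $\ell_k$. They fill $[0,T)$, where $T=2\sum\ell_k<\infty$. Every transition below is made with an affinely rescaled copy of one fixed smooth monotone step function, which is constant near its endpoints.

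Let $\xi_k=\varphi$ for odd $k$ and $\xi_k=\vartheta$ for even $k$. On $I_{k-1}\cup J_k\cup I_k$ define a function $r_k(t)$ that equals $\lambda_{k-1}$ on $I_{k-1}$, equals $\lambda_{k+1}$ on $I_k$, and makes the transition on $J_k$. On the same set define $a_k>0$ by
\[
a_k'=-r_ka_k,\qquad a_1(0)=1,\qquad a_{k+1}(m_k)=a_k(m_k),
\]
where $m_k$ is the midpoint of $I_k$. Then
\begin{equation}\label{eq:ratio}
\frac{a_{k+1}}{a_k}=e^{d_k(t-m_k)}\quad\text{on }I_k,\qquad d_k:=\lambda_{k+1}-\lambda_k\geq3k^2 .
\end{equation}
Also $a_k''=\lambda_k^2c_ka_k$, where $c_k=(r_k^2-r_k')/\lambda_k^2$.

We now define two functions $D_\varphi(t)$ and $D_\vartheta(t)$. On $I_{k-1}\cup J_k\cup I_k$ let $D_{\xi_k}=c_k$. On $J_{k+1}$ let $D_{\xi_k}$ make the transition from the constant value of $c_k$ on $I_k$ to the constant value of $c_{k+2}$ on $I_{k+1}$. Finally, let $D_\vartheta=1$ on $I_0$, and let it pass on $J_1$ from $1$ to the value of $c_2$ on $I_1$. The operator
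\[
\mathcal L=\partial_t^2+D_\varphi(t)\,\partial_\varphi^2+D_\vartheta(t)\,\partial_\vartheta^2
\]
annihilates $a_k\cos\lambda_k\xi_k$ on $I_{k-1}\cup J_k\cup I_k$.

Let $\chi_k(t)$ rise from $0$ to $1$ on the first quarter of $I_{k-1}$, stay equal to $1$, and fall to $0$ on the last quarter of $I_k$. For $k=1$ omit the rise, so that $\chi_1=1$ on $I_0$. Set
\[
v=\sum_{k\geq1}\chi_k(t)\,a_k(t)\cos\lambda_k\xi_k\qquad(t<T).
\]
At most two terms are nonzero at each $t$. For $t\leq0$ we have $v=e^{-t}\cos\varphi$ and $D_\varphi=D_\vartheta=1$.

2. \emph{Correction of the error.} The function $\mathcal Lv$ vanishes except on the first and last quarters of the intervals $I_k$. On the first quarter of $I_k$ call the mode $k$ dominant and the mode $k+1$ weak. On the last quarter exchange their roles. Denote by $a,\lambda,\xi$ the data of the dominant mode, and by $\tilde a,\tilde\lambda,\tilde\xi,\tilde r,\tilde\chi$ those of the weak one. With $X=\lambda\xi$ and $Y=\tilde\lambda\tilde\xi$ we have
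\[
v=a\,(\cos X+s\cos Y),\qquad \mathcal Lv=a\,g\cos Y,
\]
where
\[
s(t)=\tilde\chi\,\frac{\tilde a}{a},\qquad g(t)=(\tilde\chi''-2\tilde r\tilde\chi')\,\frac{\tilde a}{a}.
\]
In the variables $(\xi,\tilde\xi)$ consider the symmetric matrix
\[
M=\begin{pmatrix}
\dfrac{2s\sin^2Y-\cos X\cos Y}{\lambda^2}&-\dfrac{2\sin X\sin Y}{\lambda\tilde\lambda}\\[3mm]
-\dfrac{2\sin X\sin Y}{\lambda\tilde\lambda}&0
\end{pmatrix}.
\]
It maps the angular gradient $(-\lambda\sin X,\,-s\tilde\lambda\sin Y)$ of $\cos X+s\cos Y$ to the vector
\[
\Big(\frac{\sin X\cos X\cos Y}{\lambda},\ \frac{2\sin^2X\sin Y}{\tilde\lambda}\Big).
\]
The divergence of this vector is $(\cos2X+2\sin^2X)\cos Y=\cos Y$.

Let $b=-gM$ on these quarters and $b=0$ elsewhere, regarded as a $3\times3$ matrix whose $t$-row and $t$-column are zero. Then
\[
P=\operatorname{diag}(1,D_\varphi,D_\vartheta)+b
\]
is smooth for $t<T$ and satisfies $\Div(P\nabla v)=0$ there. For $t\geq T$ put $P=I$ and $v=0$.

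3. \emph{Estimates.} Below, $C$ is independent of $k$ and $K$. We have
\[
\tfrac18\lambda_k\leq r_k,\quad |r_k-\lambda_k|\leq Ck^2,\quad |r_k'|\leq Ck^2\ell_k^{-1},\quad |r_k''|\leq Ck^2\ell_k^{-2}.
\]
Hence, for $D=D_\varphi$ or $D_\vartheta$, on $J_k\cup I_k$ we have
\begin{equation}\label{eq:D}
D\geq\frac1{64}-\frac CK,\qquad |D-1|\leq\frac Ck,\qquad |D'|\leq C\log^2(k+1).
\end{equation}
By \eqref{eq:ratio}, $\tilde a/a\leq e^{-d_k\ell_k/4}$ on the outer quarters of $I_k$. The rates, the frequencies and $\ell_k^{-1}$ are at most $Ck^3$. Therefore
\[
|b|+|\nabla b|\leq Ck^{C}\exp\Big(-\frac{3Kk}{4\log^2(k+1)}\Big)\qquad\text{on }I_k.
\]
The right-hand side tends to zero as $k\to\infty$, and it is uniformly small when $K$ is large. Fix $K$ so large that $P\geq I/200$. The field $b$ is Lipschitz.

Let $|t-t'|=h\leq\frac12$ and $N=\lceil1/h\rceil$. To the right of the left endpoint of $J_N$, \eqref{eq:D} gives $|D-1|\leq Ch$. To the left of that point it gives $|D'|\leq C\log^2(N+1)$. Thus $|D(t)-D(t')|\leq Ch\log^2(1/h)$, and (a) follows.

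Let $a_*(t)$ equal $a_1(t)$ for $t\leq m_1$, and $a_k(t)$ for $m_{k-1}\leq t\leq m_k$. This function is continuous and decreasing, and on $I_j$ its logarithmic derivative is at most $-\lambda_j$. By \eqref{eq:ratio} it bounds every amplitude present at time $t$. So on $J_k\cup I_k$ all amplitudes are at most
\[
\exp\Big(-\sum_{j<k}\lambda_j\ell_j\Big),
\]
which decays faster than any power of $k$. Each differentiation costs only a power of $k$. Hence $v$ is smooth and vanishes to infinite order at $t=T$. The flux $P\nabla v$ is continuous and vanishes at $t=T$, so (b) holds weakly across this hypersurface.
\end{proof}

\subsection{Local insertion of a plateau}
Recall that the equation $\Div(A\nabla f)=0$ keeps its form under a change of coordinates $\Psi$, if $A$ is replaced by $D\Psi\,A\,D\Psi^{\top}/|\det D\Psi|$. The flux $A\nabla f$ then transforms as a vector density. Smooth changes of coordinates preserve positivity and, on compact sets, the almost Lipschitz property.

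\begin{lemma}\label{lem:insert}
Let $n\geq3$. Let $A$ be smooth and positive definite on a ball $\Omega\subset\R^n$, and let $f$ be a nonconstant solution of $\Div(A\nabla f)=0$ in $\Omega$. Then there exist a positive definite almost Lipschitz field $\tilde A$ and a smooth function $\tilde f$ such that:
\begin{enumerate}[(a)]
\item $\Div(\tilde A\nabla\tilde f)=0$ in $\Omega$;
\item $(\tilde A,\tilde f)=(A,f)$ outside a compact subset of $\Omega$;
\item $\tilde A$ is smooth outside one compact hypersurface, and $\tilde f$ is constant on a ball disjoint from that hypersurface.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a point where $\nabla f\neq0$, and let $f_0$ be the value of $f$ there. Near this point the level set $S=\{f=f_0\}$ is a smooth hypersurface. It is transverse to the flux $j=A\nabla f$, since $\langle j,\nabla f\rangle>0$.

The torus $(\R/2\pi\Z)^{n-2}$ embeds in $\R^{n-1}$ as a two-sided hypersurface. Hence $S$ contains an open set with coordinates $(z,\boldsymbol\vartheta)\in(-\delta,\delta)\times(\R/2\pi\Z)^{n-2}$. Extend these coordinates so that they are constant along the flow lines of $j$, and put $y_1=f-f_0$. In the coordinates $(y_1,z,\boldsymbol\vartheta)$ the flux is $m\,\partial_{y_1}$ with $m>0$. It is divergence free, so $m=m(z,\boldsymbol\vartheta)$.

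Replace $z$ by $y_2=\int_0^zm(z',\boldsymbol\vartheta)\,dz'$. For small $\rho>0$ we obtain a tube
\[
\{y_1^2+y_2^2<4\rho^2\}\times(\R/2\pi\Z)^{n-2}\subset\Omega
\]
in which
\begin{equation}\label{eq:flowbox}
f=f_0+y_1,\qquad A\nabla f=\partial_{y_1}.
\end{equation}

Off the axis of the tube introduce $(t,\varphi)$ by $y_1+iy_2=\rho e^{-t+i\varphi}$, and let $\vartheta$ be the first component of $\boldsymbol\vartheta$. Let $A_1$ be the field given in the coordinates $(t,\varphi,\boldsymbol\vartheta)$ by $P\oplus I_{n-3}$, with $P$ from Lemma \ref{lem:cascade}. Choose a smooth function $\zeta(t)$ with values in $[0,1]$, equal to $1$ on $[-\frac14,T+1]$ and to $0$ outside $[-\frac12,T+2]$. In the tube put
\[
\tilde A=(1-\zeta)A+\zeta A_1,\qquad \tilde f=f_0+\rho\,v(t,\varphi,\vartheta).
\]
Near the axis these formulas mean $\tilde A=A$ and $\tilde f=f_0$. Outside the tube keep $A$ and $f$.

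For $t\leq0$ we have $\tilde f=f$. There $A_1$ is the identity in the coordinates $(t,\varphi,\boldsymbol\vartheta)$. The map $(t,\varphi)\mapsto(y_1,y_2)$ is conformal, so in the coordinates $(y_1,y_2,\boldsymbol\vartheta)$ this field equals $I_2\oplus|y|^{-2}I_{n-2}$. In particular $A_1\nabla f=\partial_{y_1}$. By \eqref{eq:flowbox}, $\tilde A\nabla\tilde f=A\nabla f$ for $t\leq0$, and the equation holds there.

For $-\frac14<t<T+1$ the equation is that of Lemma \ref{lem:cascade}(b). For $t>T$ and on the axis, $\tilde f$ is constant. This proves (a) and (b). The only hypersurface on which $\tilde A$ may fail to be smooth is $\{t=T\}$, and (c) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plateau}}
We flatten the harmonic coordinates one after another. The induction works because a solution is unaffected by any change of the coefficients on a set where it is constant.

We construct fields $A_k$ and balls $O=O_0\supset O_1\supset\dots\supset O_n$ such that $A_k$ is smooth on $O_k$ and the first $k$ harmonic coordinates of $A_k$ are constant on $O_k$. We identify these balls with fixed lifts to $\R^n$, shrinking $O$ first if necessary. All modifications are repeated periodically.

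Suppose that $A_{k-1}$ and $O_{k-1}$ have been constructed, and let $w_1,\dots,w_n$ be the harmonic coordinates of $A_{k-1}$. If $w_k$ is constant on $O_{k-1}$, change nothing. Otherwise apply Lemma \ref{lem:insert} to $f=w_k$ in $O_{k-1}$. Let $A_k$ be the resulting field, and let $O_k$ be the ball in part (c) of the lemma.

The modified function $\tilde w_k$ solves the new equation, and $\tilde w_k-x_k$ is periodic. So $\tilde w_k$ is the $k$-th harmonic coordinate of $A_k$, and it is constant on $O_k$. For $i<k$ we have
\[
A_k\nabla w_i=A_{k-1}\nabla w_i
\]
everywhere, because $\nabla w_i=0$ wherever the two fields differ. Hence $w_i$ is still the $i$-th harmonic coordinate. This completes the inductive step.

Finally, choose a ball $B$ with $\overline B\subset O_n$, and use a cutoff function supported in $O_n$ to change $A_n$ to $I$ on $B$. By the same argument, the harmonic coordinates do not change.\qed

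\section{Totally integrable potentials}\label{sec:potentials}
In this section $A$ and $B$ are as in Theorem \ref{thm:plateau}. The map $w$ is constant on each lift of $B$ to $\R^n$.

\subsection{The potential and the leaves}
Let $U(x,\theta)$ be a smooth function on $\T^n\times\R$ such that
\begin{equation}\label{eq:U}
U_\theta>0,\qquad U(x,\theta+1)=U(x,\theta)+1,\qquad U(x,-\theta)=-U(x,\theta),
\end{equation}
and such that $U(x,\theta)=\theta$ for $x$ outside a compact set $B'\subset B$. For example, one can take
\[
U=\theta+\frac{a(x)}{2\pi}\sin2\pi\theta,\qquad a\in C_c^\infty(B),\quad |a|<1 .
\]
For each $x$ the map $\theta\mapsto U(x,\theta)$ is a diffeomorphism of $\R$. We may therefore define $V$ by
\begin{equation}\label{eq:V}
V_u(U(x,\theta),x)=-\Delta_xU(x,\theta),\qquad V(0,x)=0 .
\end{equation}
By \eqref{eq:U}, $V_u$ is $1$-periodic and odd in $u$. So it has zero mean in $u$, and $V$ is a smooth function on $\T^{n+1}$. It vanishes for $x\notin B'$.

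If $V_u\equiv0$, then $U(\cdot,\theta)-\theta$ is harmonic and compactly supported in $B$, hence zero. Thus $V_u\not\equiv0$ for every $U\not\equiv\theta$.

\begin{proposition}\label{prop:foliation}
For every $\alpha\in\R^n$ the functions
\begin{equation}\label{eq:leaves}
u_{\alpha,\theta}(x)=U\big(x,\ \theta+\alpha\cdot w(x)\big),\qquad\theta\in\R,
\end{equation}
form a minimal foliation of slope $\alpha$ for equation \eqref{eq:main} with the potential \eqref{eq:V}. The average action of each leaf is
\[
\frac12\int_{\T^n}\langle A\nabla(\alpha\cdot w),\nabla(\alpha\cdot w)\rangle\,dx .
\]
\end{proposition}

\begin{proof}
Write $s_0=\theta+\alpha\cdot w$ and $u=u_{\alpha,\theta}$. On each lift of $B$ the function $s_0$ is constant and $A=I$, so \eqref{eq:main} reduces to \eqref{eq:V}. Outside the lifts of $B'$ we have $u=s_0$ and $V=0$, so \eqref{eq:main} holds there too. These two open sets cover $\R^n$.

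The function $u-\alpha\cdot x$ is bounded. The map $\theta\mapsto u_{\alpha,\theta}(x)$ is an increasing diffeomorphism of $\R$, and
\[
u_{\alpha,\theta}(x+k)+l=u_{\alpha,\,\theta+\alpha\cdot k+l}(x),\qquad (k,l)\in\Z^n\times\Z .
\]
It remains to prove minimality and to compute the action. We use the classical Weierstrass argument for a field of extremals. Define the vector field
\[
G(x,s)=\int_0^sU_\theta(x,\theta')\,\nabla_xU(x,\theta')\,d\theta',
\]
which vanishes for $x\notin B'$. We have $U(x,0)=0$ and $V(0,x)=0$. So, by \eqref{eq:V}, for any locally Lipschitz function $s(x)$,
\[
\Div\big[G(x,s(x))\big]=U_\theta\langle\nabla_xU,\nabla s\rangle+\tfrac12|\nabla_xU|^2-V(U,x),
\]
where $U$ and its derivatives are evaluated at $(x,s(x))$. Since $A=I$ on $B$, it follows that
\begin{equation}\label{eq:weierstrass}
L\big[U(x,s(x))\big]=\tfrac12U_\theta(x,s)^2\langle A\nabla s,\nabla s\rangle+\Div\big[G(x,s(x))\big]
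\end{equation}
almost everywhere in $\R^n$.

Any competitor $u+\phi$ can be written as $U(x,s(x))$ with $s=s_0+\eta$, where $\eta$ is Lipschitz and compactly supported. At every point, either $\nabla s_0=0$ or $U_\theta(x,\cdot)\equiv1$. Therefore
\[
U_\theta(x,s)^2\langle A\nabla s,\nabla s\rangle
=\langle A\nabla s_0,\nabla s_0\rangle+2\langle A\nabla s_0,\nabla\eta\rangle+U_\theta(x,s)^2\langle A\nabla\eta,\nabla\eta\rangle .
\]
The middle term integrates to zero, because $\Div(A\nabla s_0)=0$. The field $G(x,s)-G(x,s_0)$ has compact support, so its divergence also integrates to zero. Thus \eqref{eq:weierstrass} gives
\[
\int\big(L[u+\phi]-L[u]\big)\,dx=\frac12\int U_\theta(x,s)^2\langle A\nabla\eta,\nabla\eta\rangle\,dx\geq0 ,
\]
and $u$ is minimal.

Finally, take $s=s_0$ in \eqref{eq:weierstrass}. The first term is $\frac12\langle A\nabla s_0,\nabla s_0\rangle$, which is periodic. The divergence term is bounded, is supported in the lifts of $B$, and integrates to zero over each of them. This gives the formula for the average action.
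\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Total integrability and items (a) and (b) follow from Theorem \ref{thm:plateau}, Proposition \ref{prop:foliation} and formula \eqref{eq:leaves}, for any $U\not\equiv\theta$.

To prove (c), let $F(u,x)$ be smooth, $1$-periodic and odd in $u$, and defined for $x$ near the center of $B$. On a small concentric ball $B_r$ consider the problem
\[
\Delta h=-F(\theta+h,x)\ \text{ in }B_r,\qquad h=0\ \text{ on }\partial B_r .
\]
The inverse of the Dirichlet Laplacian has norm at most $r^2/2n$ on $C(\overline{B_r})$. Choose $r$ so that $q:=\frac{r^2}{2n}\sup|F_u|<\frac12$. The contraction principle gives a unique solution $h(x,\theta)$. It is smooth on $B_r\times\R$ by the implicit function theorem and interior elliptic regularity. By uniqueness it is $1$-periodic and odd in $\theta$. Differentiating the equation in $\theta$ gives
\[
\sup|h_\theta|\leq\frac{q}{1-q}<1 .
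\]
Take $\chi\in C_c^\infty(B_r)$ with $0\leq\chi\leq1$ and $\chi=1$ near the center. Then $U=\theta+\chi h$ satisfies \eqref{eq:U}, and the potential \eqref{eq:V} has $V_u=F$ for $x$ near the center. If $h\equiv0$, use instead the example following \eqref{eq:U}, with $a\not\equiv0$ supported away from the center.\qed

\section{The linearized problem and the role of the dimension}

We first express infinitesimal integrability in terms of the map $w:\T^n\to\T^n$.

\begin{proposition}\label{prop:pushforward}
Write $V=\sum_mV_m(x)e^{2\pi imu}$. Then $V$ is infinitesimally integrable if and only if the push-forward measure $w_*(V_m\,dx)$ vanishes for every $m\neq0$.
\end{proposition}

\begin{proof}
The function $V_me^{2\pi im\alpha\cdot w}$ is the product of $e^{2\pi im\alpha\cdot x}$ and a $\Z^n$-periodic function. Its mean value is therefore zero unless $k=m\alpha$ lies in $\Z^n$. In that case the mean value is
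\[
\int_{\T^n}V_m(x)\,e^{2\pi ik\cdot w(x)}\,dx .
\]
For a fixed $m\neq0$, every $k\in\Z^n$ arises from the rational slope $\alpha=k/m$. So infinitesimal integrability means that all Fourier coefficients of $w_*(V_m\,dx)$ vanish, for each $m\neq0$.
\end{proof}

We use two known results.
\begin{itemize}
\item For $n=2$ and any bounded measurable uniformly elliptic periodic $A$, the map $w$ is a homeomorphism of $\R^2$ \cite{AN}.
\item For $n=3$ there is a periodic two-phase conductivity, bounded between positive constants, for which $\det Dw<0$ on a set of positive measure \cite{BMN}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
If $n=2$ or $A=I$, then $w$ is a homeomorphism of the torus. Hence $w_*$ is injective on measures, and Proposition \ref{prop:pushforward} gives $V_m=0$ for all $m\neq0$.

Now let $n=3$, and mollify the conductivity of \cite{BMN}. The mollified coefficients are uniformly elliptic and converge boundedly almost everywhere. By the energy estimate, the gradients of their harmonic coordinates converge in $L^2(\T^3)$. So there is a smooth $A$ for which $\det Dw<0$ at some point. For $n>3$ the same holds for $A\oplus I_{n-3}$.

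The image of the open set $\{\det Dw<0\}$ is open. By Sard's theorem it contains a regular value $y$. Since $w$ has degree one, $y$ has at least two preimages. Choose disjoint neighborhoods $N_1,N_2$ of two of them which $w$ maps diffeomorphically onto the same neighborhood $N$ of $y$. For $0\not\equiv f\in C_c^\infty(N)$ put
\[
h=(-1)^i\,(f\circ w)\,|\det Dw|\ \text{ on }N_i,\qquad h=0\ \text{ elsewhere}.
\]
Then $w_*(h\,dx)=0$. By Proposition \ref{prop:pushforward}, the smooth potential $V=h(x)\cos2\pi u$ is infinitesimally integrable, and $V_u\not\equiv0$.
\end{proof}

We do not know whether these infinitesimal deformations can be corrected to totally integrable potentials for a smooth $A$. For $A=I$ there are no such deformations, so a counterexample to Bialy's original question would have to come from a different mechanism.

\end{document}
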